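\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\Leb}{\mathscr L^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\diver}{div}

\title[Non-uniqueness for Hamiltonian vector fields by duality]{Non-uniqueness for autonomous Hamiltonian vector fields: a short proof by duality}
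\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giri and Sorella used convex integration to construct, for even $d\ge4$ and $r<d-1$, autonomous Hamiltonian vector fields in $W^{1,r}(\T^d;\R^d)$ for which positive solutions of the continuity equation are not unique, integral curves are not unique, and the Hamiltonian is not conserved. We give a short proof of these three results. A stationary linear equation is solved by the Hahn--Banach theorem, and an explicit density, affine in time, does the rest. The proof also covers the endpoint $r=d-1$, applies to a Baire generic Hamiltonian, and gives non-uniqueness from almost every initial point.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 70H33 - 35A02 - 35Q49 - 34A12 - 46A30.}

\section{Introduction}

Let $d=2d'$, let $\T^d=\R^d/\Z^d$, and let $H:\T^d\to\R$ be a Sobolev function. We study the Hamiltonian system
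\begin{equation}\label{ode}
\begin{cases}
\dot\gamma(t)=J\nabla H(\gamma(t)),\\
\gamma(0)=x,
\end{cases}
\qquad\qquad
J=\begin{pmatrix}0_{d'}&I_{d'}\\-I_{d'}&0_{d'}\end{pmatrix}.
\end{equation}
The field $J\nabla H$ is only defined almost everywhere, so \eqref{ode} refers to a choice of Borel representative.

\begin{definition}
An \emph{integral curve} of a Borel map $v:\T^d\to\R^d$ on $[0,T]$ is an absolutely continuous $\gamma:[0,T]\to\T^d$ with $\dot\gamma(t)=v(\gamma(t))$ for a.e.\ $t$. It \emph{starts at} $\gamma(0)$. When no interval is mentioned, $T=1$.
\end{definition}

The Eulerian counterpart of \eqref{ode} is the continuity equation
\begin{equation}\label{ce}
\partial_t\rho+\diver(\rho J\nabla H)=0,
\end{equation}
understood in distributions, with $\rho$ and $\rho J\nabla H$ integrable. Since $J$ is skew-symmetric, every field of the form $J\nabla\psi$ is divergence-free. In particular $\rho\equiv1$ solves \eqref{ce}.

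For divergence-free Sobolev fields, the theory of DiPerna and Lions \cite{DPL89} and Ambrosio \cite{A04} gives uniqueness of bounded densities and selects a unique measure preserving flow. If the field is in $W^{1,r}$ with $r>d$, its continuous representative has a single integral curve from almost every point \cite{CC21}. For smaller $r$ the picture is different. Modena and Sz\'ekelyhidi \cite{MoSz18}, and then Modena and Sattig \cite{MS20}, constructed non-unique unbounded densities by convex integration. Bru\`e, Colombo and De Lellis \cite{BCD21} obtained positive ones, and deduced from Ambrosio's superposition principle that integral curves can be non-unique on a set of positive measure. Pitcho and Sorella \cite{PS21} improved this to full measure. Self-similar constructions that avoid convex integration were later found by Kumar \cite{K24} and by Bru\`e, Colombo and Kumar \cite{BCK24}.

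These constructions are designed for time-dependent divergence-free fields. Autonomous Hamiltonian fields were treated by Giri and Sorella \cite{GS22}, who adapted the convex integration scheme of \cite{BCD21}. The purpose of this note is to give a short proof of their three theorems, in a somewhat stronger form.

From now on $d\ge4$ is even. Since $2(d-1)>d$, we have
\[
W^{2,d-1}(\T^d)\subset C(\T^d)\cap W^{2,r}(\T^d)\qquad\text{for all }1\le r\le d-1.
\]
In Section \ref{sec:blocks} we define a dense $G_\delta$ subset $\GG$ of $W^{2,d-1}(\T^d)$, for which the following holds.

\begin{theorem}\label{t_ce}
For every $H\in\GG$ and $T>0$, equation \eqref{ce} has a nonconstant solution $\rho\ge\frac12$ such that $\rho(0,\cdot)=1$ and both $\rho$ and $\rho J\nabla H$ belong to $C([0,T];L^1)$.
\end{theorem}

The main result concerns integral curves.

\begin{theorem}\label{t_main}
Let $H\in\GG$ and let $v$ be any Borel map with $v=J\nabla H$ a.e. Then for a.e.\ $x\in\T^d$ there are infinitely many integral curves of $v$ starting at $x$.
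\end{theorem}

These curves need not stay on a level set of $H$.

\begin{theorem}\label{t_energy}
Let $H$ and $v$ be as in Theorem \ref{t_main}. The open set $\{H>\min H\}$ is not empty, and almost every point of it is the starting point of an integral curve $\gamma$ of $v$ with $H(\gamma(0))>H(\gamma(1))$.
\end{theorem}

These statements contain \cite[Theorems 1.3, 1.4 and 1.5]{GS22}, which provide a Hamiltonian in $W^{2,r}$ for each $r<d-1$ and, for the curves, a set of starting points of positive measure. (The first of those theorems assumes $\frac1p+\frac1r>1+\frac1{d-1}$ with $p>1$, which forces $r<d-1$.) The fact that $\GG$ is residual may be compared with the work of Cianfrocca and Modena \cite{CM25}, where uniqueness is shown to be generic for time-dependent fields when the density has the integrability dual to that of the field.

The proof has three steps. Write $u=J\nabla H$.
\begin{itemize}
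\item For generic $H$, the field $u$ is close to a large constant axial velocity on each of a dense family of thin tubes. Hence a Lipschitz function with $u\cdot\nabla\varphi\le M+|u|$ has $|\nabla\varphi|\le\sqrt d$, however large $M$ is.
\item By duality, this bound implies that the \emph{stationary} equation $\diver(\sigma u)=f$ has a solution $\sigma\ge0$ of arbitrarily small mass, for every $f\in L^2$ with zero mean.
\item Functions of $H$ are stationary solutions of \eqref{ce}. So, if $\diver(\sigma u)=1-g(H)$, then
\[
\rho(t,x)=\sigma(x)+(1-t)+t\,g(H(x))
\]
solves \eqref{ce}. Up to the small mass of $\sigma$, it carries the Lebesgue measure to whichever energy levels we choose.
\end{itemize}
Thus the field is fixed before any density is built. There are no fast oscillations, no hierarchy of parameters and no Reynolds error to estimate. All that remains of the iteration is the geometric series in the proof of the open mapping theorem. Apart from textbook analysis we only use the superposition principle, which \cite{GS22} uses as well.

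Several ingredients come from earlier work. The functions $h_j$ in Lemma \ref{l_block} are the Hamiltonian building blocks of \cite{GS22}, which descend from the Mikado flows of \cite{DS17,MoSz18}. We also owe to \cite{GS22} the observations that the field can be perturbed independently of the error, and that only $\rho,\rho u\in L^1$ is needed. Averaging over dyadic scales is the classical way to show that a line has zero $W^{1,d-1}$ capacity. Passing from a dual estimate to solvability is Banach's closed range argument; see \cite{R72} for cones and \cite{BB03} for its use on the divergence equation. Interpolating linearly between two densities with a fixed flux recalls Moser's argument \cite{M65}, and the passage from densities to curves follows \cite{BCD21}. The closest stationary result we know is that of Buck and Modena \cite{BM22}. They use convex integration to prescribe the defect in the chain rule for $\diver(\rho u)$, also for Hamiltonian $u$; there the field depends on the defect and the density changes sign.

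\section{Preliminary lemmas}

We write $|A|$ for the measure of a set $A$, and $\ev_t(\gamma)=\gamma(t)$.

\subsection{Gradients}

\begin{lemma}\label{l_grad}
If $G\in L^\infty(\T^d;\R^d)$ and $\int G\cdot Z=0$ for all smooth divergence-free $Z$, then $G=\nabla\varphi$ for a Lipschitz function $\varphi:\T^d\to\R$.
\end{lemma}

\begin{proof}
Test with the real and imaginary parts of $b\,e^{2\pi i n\cdot x}$, where $n\in\Z^d$ and $b\perp n$. This shows that $\hat G(0)=0$ and that $\hat G(n)$ is a multiple of $n$. So $G=\nabla\varphi$ with $\varphi\in W^{1,2}(\T^d)$, and $\varphi$ is Lipschitz because $G$ is bounded.
\end{proof}

\subsection{Superposition principle}
We use Ambrosio's theorem \cite[Theorem 3.2]{A08} (see also \cite[Section 3]{AC14}) in the following form.

\begin{theorem}\label{t_super}
Let $v:\T^d\to\R^d$ be Borel. Let $\rho\in C([0,T];L^1(\T^d))$ be a non-negative solution of $\partial_t\rho+\diver(\rho v)=0$ with $\rho v\in L^1((0,T)\times\T^d)$. Then there is a finite non-negative Borel measure $\eta$ on $C([0,T];\T^d)$, concentrated on integral curves of $v$, such that $(\ev_t)_\#\eta=\rho(t,\cdot)\Leb$ for all $t\in[0,T]$.
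\end{theorem}

The references work in Euclidean space. The periodic case follows by embedding $\T^d$ smoothly in $\R^{2d}$ and extending the field by zero.

\section{Building blocks}\label{sec:blocks}

Let $\Lambda=\{\pm e_1,\dots,\pm e_d\}$. For $a\in\T^d$, $\xi\in\Lambda$ and $0<\delta\le\frac14$, consider the disc and the tube
\[
D_\delta=\{z\in\R^d: z\perp\xi,\ |z|<\delta\},\qquad
Q_\delta=Q_\delta(a,\xi)=\{a+z+s\xi: z\in D_\delta,\ 0\le s<1\}\subset\T^d .
\]
In the coordinates $(z,s)$ the Lebesgue measure on $Q_\delta$ is $dz\,ds$. A Hamiltonian of very small norm can have velocity $\xi$ on a thin tube.

\begin{lemma}\label{l_block}
For all $a\in\T^d$, $\xi\in\Lambda$ and $0<\eps\le\frac14$ there are $h\in C^\infty(\T^d)$ and $\delta\in(0,\eps)$ such that $\|h\|_{W^{2,d-1}}<\eps$ and $J\nabla h=\xi$ on $Q_\delta(a,\xi)$.
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty_c(B_1)$ with $\chi=1$ on $B_{1/2}$. For $j\ge2$ set
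\[
h_j(a+z+s\xi)=-(J\xi\cdot z)\,\chi(2^jz)\quad\text{on }Q_{2^{-j}},\qquad h_j=0\quad\text{elsewhere}.
\]
Since $J\xi\perp\xi$, on $Q_{2^{-j-1}}$ we have $\nabla h_j=-J\xi$, that is, $J\nabla h_j=\xi$. Moreover $|D^mh_j|\le C2^{(m-1)j}$ for $m=0,1,2$, and $|Q_{2^{-j}}|\le C2^{-(d-1)j}$. Hence
\[
\|h_j\|_{W^{1,d-1}}\le C2^{-j},\qquad \|D^2h_j\|_{L^{d-1}}\le C .
\]
The Hessian $D^2h_j$ vanishes outside $Q_{2^{-j}}\setminus Q_{2^{-j-1}}$, and these sets are disjoint. Therefore $h=\frac1N\sum_{j=2}^{N+1}h_j$ satisfies $\|h\|_{W^{2,d-1}}\le CN^{\frac1{d-1}-1}$, and $J\nabla h=\xi$ on $Q_\delta$ for $\delta=2^{-N-2}$. Take $N$ large.
\end{proof}

\begin{definition}\label{d_G}
Let $\GG$ be the set of $H\in W^{2,d-1}(\T^d)$ with the following property. For all $a\in\Q^d/\Z^d$, $\xi\in\Lambda$ and all integers $k\ge4$, there are $\lambda>k$ and $\delta\in(0,1/k)$ such that
\begin{equation}\label{e_fast}
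\fint_{Q_\delta(a,\xi)}\Big|\frac{J\nabla H}{\lambda}-\xi\Big|\,dx<\frac1k .
\end{equation}
\end{definition}

\begin{lemma}\label{l_baire}
$\GG$ is a dense $G_\delta$ subset of $W^{2,d-1}(\T^d)$.
\end{lemma}

\begin{proof}
Fix $(a,\xi,k)$, and let $\mathcal U$ be the set of $H$ satisfying \eqref{e_fast} for some $\lambda>k$ and $\delta\in(0,1/k)$. It is a union of open sets, hence open. Given a smooth $H_0$, fix $\lambda>k(1+\|\nabla H_0\|_{L^\infty})$, and take $h$ and $\delta$ from Lemma \ref{l_block} with $\eps<1/k$. For $H=H_0+\lambda h$ the integrand in \eqref{e_fast} equals $|\nabla H_0|/\lambda<1/k$. So $H\in\mathcal U$ and $\|H-H_0\|_{W^{2,d-1}}<\lambda\eps$. As $\eps$ is arbitrary, $\mathcal U$ is dense. There are countably many triples $(a,\xi,k)$, so Baire's theorem applies.
\end{proof}

\begin{remark}
The construction in \cite{GS22} also gives $H\in W^{1,p'}$, although this is not part of the statements there. We can have it too. For every finite $q\ge1$ we have $\|h_j\|_{W^{1,q}}\le C2^{-(d-1)j/q}$, so $\|h\|_{W^{1,q}}\le C_q/N$. The same proof then shows that $\GG\cap W^{1,q}$ is residual in $W^{2,d-1}\cap W^{1,q}$.
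\end{remark}

\section{The stationary equation}

For the rest of the paper we fix $H\in\GG$ and write $u=J\nabla H$.

\begin{prop}\label{p_main}
Let $f\in L^2(\T^d)$ have zero mean and let $\eps>0$. Then there is a Borel function $\sigma:\T^d\to[0,\infty)$ such that
\[
\int\sigma\le\eps,\qquad \sigma u\in L^1,\qquad \diver(\sigma u)=f .
\]
\end{prop}

In particular $u\not\equiv0$, so $H$ is not constant.

\subsection{The dual estimate}

\begin{lemma}\label{l_dual}
Let $M>0$ and let $\varphi:\T^d\to\R$ be Lipschitz, with $u\cdot\nabla\varphi\le M+|u|$ a.e. Then $|\nabla\varphi|\le\sqrt d$ a.e.
\end{lemma}

\begin{proof}
Let $L=\|\nabla\varphi\|_{L^\infty}$, and take $a,\xi,k,\lambda,\delta$ as in Definition \ref{d_G}. Almost everywhere,
\[
\xi\cdot\nabla\varphi\le\frac u\lambda\cdot\nabla\varphi+L\Big|\frac u\lambda-\xi\Big|
\le 1+\frac M\lambda+(1+L)\Big|\frac u\lambda-\xi\Big| .
\]
Let $0<\ell<1$. We integrate over the part $\{0<s<\ell\}$ of $Q_\delta(a,\xi)$, divide by $|Q_\delta|$ and use \eqref{e_fast}:
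\[
\fint_{D_\delta}\big(\varphi(a+z+\ell\xi)-\varphi(a+z)\big)\,dz\le\ell+\frac{M+1+L}{k}.
\]
As $k\to\infty$ we have $\delta\to0$, and we get $\varphi(a+\ell\xi)-\varphi(a)\le\ell$. By continuity this extends from rational $a$ to all $a\in\T^d$. Since $\xi\in\Lambda$ is arbitrary, $|\partial_i\varphi|\le1$ a.e.\ for each $i$.
\end{proof}

\subsection{Proof of Proposition \ref{p_main}}
Let $\mathcal B$ be the closed ball of radius $1/\sqrt d$ about the origin in $L^1(\T^d;\R^d)$. Choose $c>0$ so that $F_0:=c^{-1}\nabla\Delta^{-1}f$ lies in $\mathcal B$, and set $M=2c/\eps$. Consider the convex set
\[
K=\Big\{\theta u+Z:\ \theta\ge0,\ \int\theta\,(M+|u|)\le1,\ Z\in L^1(\T^d;\R^d),\ \diver Z=0\Big\}\subset L^1(\T^d;\R^d).
\]

We claim that $\mathcal B\subset\overline K$. Let $F\notin\overline K$. Since $0\in K$, the Hahn--Banach theorem gives $G\in L^\infty(\T^d;\R^d)$ such that
\[
\int G\cdot Y\le1<\int G\cdot F\qquad\text{for all }Y\in K .
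\]
The divergence-free fields form a linear space contained in $K$, so $G$ annihilates them. By Lemma \ref{l_grad}, $G=\nabla\varphi$ with $\varphi$ Lipschitz. For any set $A$ of positive measure, the choice $\theta=\mathbf 1_A/\int_A(M+|u|)$, $Z=0$ gives $\int_Au\cdot\nabla\varphi\le\int_A(M+|u|)$. Thus $u\cdot\nabla\varphi\le M+|u|$ a.e., and Lemma \ref{l_dual} yields $1<\int G\cdot F\le\sqrt d\,\|F\|_{L^1}$. So $F\notin\mathcal B$, which proves the claim.

By the claim, given $F_n\in\mathcal B$ we can choose $\theta_nu+Z_n\in K$ so close to $F_n$ that $F_{n+1}:=2(F_n-\theta_nu-Z_n)$ lies in $\mathcal B$. Starting from $F_0$, we obtain for every $N$
\begin{equation}\label{e_series}
F_0=\sum_{n=0}^{N-1}2^{-n}(\theta_nu+Z_n)+2^{-N}F_N .
\end{equation}
Set $\sigma=c\sum_{n\ge0}2^{-n}\theta_n$. Then $\int\sigma(M+|u|)\le2c$. Hence $\int\sigma\le\eps$, and $c\sum_n2^{-n}\theta_nu$ converges to $\sigma u$ in $L^1$. Taking the divergence in \eqref{e_series} and letting $N\to\infty$ gives $\diver(\sigma u)=c\diver F_0=f$. Finally we choose a finite Borel representative of $\sigma$. \qed

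\section{Proof of the main results}

Let $v$ be any Borel representative of $u$.

\subsection{A solution which is affine in time}

\begin{lemma}\label{l_eta}
Let $T,\eps>0$ and let $I$ be an open interval that meets $H(\T^d)$. There are a probability measure $\eta$ on $C([0,T];\T^d)$, concentrated on integral curves of $v$, and a function $w\ge1$ with $w(1+|u|)\in L^1(\T^d)$, such that for all $t\in[0,T]$
\begin{equation}\label{e_eta}
(\ev_0)_\#\eta=\Leb,\qquad(\ev_t)_\#\eta\le w\Leb,\qquad
\eta\big(\{\gamma:H(\gamma(t))\notin I\}\big)\le\eps+1-\frac tT .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{H\in I\}$ is open and not empty. So there is a smooth $g\ge0$, compactly supported in $I$, with $\int g(H)\,dx=1$. If $\Gamma$ is a primitive of $g$, then $g(H)u=J\nabla(\Gamma\circ H)$ is divergence-free. Proposition \ref{p_main} gives $\sigma\ge0$ with $\int\sigma\le\eps$, $\sigma u\in L^1$ and $\diver(\sigma u)=(1-g(H))/T$. Define
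\[
\bar\rho(t,x)=\sigma(x)+1-\frac tT+\frac tT\,g(H(x)),\qquad w=\sigma+1+g(H).
\]
Then $0\le\bar\rho\le w$ on $[0,T]\times\T^d$, and
\[
\partial_t\bar\rho+\diver(\bar\rho u)=\frac{g(H)-1}T+\diver(\sigma u)=0 .
\]
Let $\bar\eta$ be the measure associated with $\bar\rho$ and $v$ by Theorem \ref{t_super}, and set
\[
d\eta(\gamma)=\frac{d\bar\eta(\gamma)}{1+\sigma(\gamma(0))}.
\]
Since $\bar\rho(0,\cdot)=1+\sigma$, we have $(\ev_0)_\#\eta=\Leb$. Since $\eta\le\bar\eta$, we have $(\ev_t)_\#\eta\le\bar\rho(t,\cdot)\Leb$. This gives the other two claims in \eqref{e_eta}, because $g(H)=0$ on $\{H\notin I\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t_ce}}
As $H$ is continuous and not constant, we can choose an open interval $I$ meeting $H(\T^d)$ such that $U=\{H\notin I\}$ has positive measure. Apply Lemma \ref{l_eta} with $\eps=|U|/3$. Let $\tilde\rho$ be the density of the measure $dt\otimes(\ev_t)_\#\eta$ on $(0,T)\times\T^d$, extended by $\tilde\rho=1$ for $t\le0$. Then $0\le\tilde\rho(t,x)\le w(x)$. For $\phi\in C^\infty_c((-\infty,T)\times\T^d)$,
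\[
\int_0^T\!\!\int_{\T^d}\tilde\rho\,(\partial_t\phi+v\cdot\nabla\phi)\,dx\,dt
=\int\!\!\int_0^T\frac d{dt}\phi(t,\gamma(t))\,dt\,d\eta(\gamma)=-\int_{\T^d}\phi(0,x)\,dx ,
\]
while the corresponding integral over negative times equals $\int\phi(0,x)\,dx$. So $\tilde\rho$ solves \eqref{ce} on $(-\infty,T)\times\T^d$.

The field is autonomous, so we may mollify in time. Take $\kappa\in C_c^\infty((0,\eps T))$ with $\kappa\ge0$ and $\int\kappa=1$, and set
\[
\rho(t,x)=\frac12+\frac12\int\kappa(s)\,\tilde\rho(t-s,x)\,ds,\qquad t\le T .
\]
Then $\rho$ solves \eqref{ce}, $\rho\ge\frac12$ and $\rho(0,\cdot)=1$. Moreover $|\rho(t,x)-\rho(t',x)|\le\|\kappa'\|_{L^1}|t-t'|\,w(x)$, so $\rho$ and $\rho u$ belong to $C([0,T];L^1)$. Finally, \eqref{e_eta} gives $\int_U\tilde\rho(T-s,x)\,dx\le2\eps$ for a.e.\ $s\in(0,\eps T)$. Hence
\[
\int_U\rho(T,x)\,dx\le\frac{|U|}2+\eps<|U| ,
\]
and $\rho$ is not constant. \qed

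\subsection{Proof of Theorem \ref{t_main}}
We show that, for a.e.\ $x\in\T^d$,
\begin{equation}\label{e_dense}
\big\{H(\gamma(1)):\ \gamma\text{ is an integral curve of $v$ starting at }x\big\}\quad\text{is dense in }[\min H,\max H].
\end{equation}
Since $\min H<\max H$, this implies the theorem.

Let $I$ be an open interval meeting $H(\T^d)=[\min H,\max H]$. Let $N_I$ be the set of points at which no integral curve with $H(\gamma(1))\in I$ starts. Apply Lemma \ref{l_eta} with $T=1$ and any $\eps>0$. By \eqref{e_eta} and the inner regularity of $\eta$, there is a compact set $\mathcal K$ of integral curves with $H(\gamma(1))\in I$ such that $\eta(\mathcal K)\ge1-2\eps$. The compact set $\ev_0(\mathcal K)$ is disjoint from $N_I$, and $|\ev_0(\mathcal K)|\ge\eta(\mathcal K)\ge1-2\eps$ because $(\ev_0)_\#\eta=\Leb$. As $\eps$ is arbitrary, $N_I$ is a null set. Property \eqref{e_dense} holds outside the union of the sets $N_I$ over all such intervals with rational endpoints. \qed

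\section{Non conservation of the Hamiltonian}

\subsection{Proof of Theorem \ref{t_energy}}
The set $\{H>\min H\}$ is open and not empty, because $H$ is continuous and not constant. Almost every $x$ in this set satisfies \eqref{e_dense}. For such $x$, some integral curve $\gamma$ of $v$ starting at $x$ has $H(\gamma(1))\in(\min H,H(x))$. \qed

\end{document}
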